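\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\newcommand{\cF}{\mathcal F}
\newcommand{\cG}{\mathcal G}
\newcommand{\cH}{\mathcal H}
\newcommand{\cP}{\mathcal P}
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}

\title[Positive density of pseudo-Anosovs]{Positive density of pseudo-Anosovs\\ by counting intersections}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Cumplido and Wiest proved that every mapping class of a closed surface becomes pseudo-Anosov after multiplication by an element of a fixed finite set. As a consequence, pseudo-Anosovs make up a definite proportion of every large ball in any Cayley graph of the mapping class group. We deduce their theorem from the Nielsen--Thurston classification and two elementary inequalities between intersection numbers. The finite set consists of six explicit products of two powers of Dehn twists. The same proof gives their theorem on subgroups.
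\end{abstract}

\maketitle

%======================================

\section{Pseudo-Anosovs in the whole mapping class group}

Fix a closed oriented surface $\Sigma$ of genus at least two. Write $\cG$ for its mapping class group and $\cP\subset\cG$ for the set of pseudo-Anosov elements. Let $\Gamma$ be the Cayley graph of $\cG$ for an arbitrary finite generating set, and $B_\Gamma(1,R)$ the set of elements of word length at most~$R$.

The set $\cP$ is known to be large in two senses. For random walks on~$\Gamma$, this is work of Rivin~\cite{Rivin} and Maher~\cite{Maher}. For counting in balls, Cumplido and Wiest~\cite{CW} obtained the following.

\begin{corollary}[Cumplido--Wiest]\label{C:main}
$$
\liminf_{R\to\infty}\ \frac{|\cP\cap B_\Gamma(1,R)|}{|B_\Gamma(1,R)|}\ >\ 0 .
$$
\end{corollary}

By much longer arguments, Choi~\cite{Choi} has since shown that this ratio tends to~$1$, and Ding and Yang~\cite{DY} that it does so exponentially fast.

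Corollary~\ref{C:main} follows from the main theorem of~\cite{CW}, which says that $\cP$ is coarsely dense in~$\Gamma$. The proofs of that theorem in the literature are deductions from substantial results. The original one combines Fathi's theorem on Dehn twists~\cite{Fathi} with Bowditch's acylindricity theorem~\cite{Bowditch}. A second, due to Bestvina and recorded in~\cite{CW}, uses the quasi-morphisms of~\cite{BF}. A third applies Yang's extension lemma~\cite{Yang}, as in~\cite{CuiWan}. It requires the hyperbolicity of the curve complex and the existence of loxodromics~\cite{MM}, or else Minsky's contraction theorem in Teichm\"uller space~\cite{Minsky}.

The proof below needs none of these results, and it involves no hyperbolic group action, no limiting argument and no exceptional elements. It consists of choosing the largest of six intersection numbers and writing down five inequalities. It gives the theorem in an explicit form, in which $T_a$ denotes the Dehn twist about the curve~$a$.

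\begin{theorem}[Positive density, with six multipliers]\label{T:main}
There is a finite set $\cF\subset\cG$ such that $\cF g$ contains a pseudo-Anosov element for every $g\in\cG$.

More precisely, let $C$ be a set of three curves, any two of which fill~$\Sigma$. Let $K$ be the largest intersection number of two curves of~$C$, and let $n>20K$ be an integer. Then one can take
$$
\cF=\{\,T_b^n\,T_a^n \mid a,b\in C,\ a\ne b\,\}.
$$
\end{theorem}

%======================================

\section{Proofs}\label{S:Proofs}

\emph{Curves} are essential simple closed curves up to isotopy, and $i(\cdot,\cdot)$ is the geometric intersection number. Two curves $u,v$ \emph{fill} if $i(u,x)+i(v,x)>0$ for every curve~$x$. Equivalently, when placed in minimal position they cut $\Sigma$ into discs. Taking $x=u$ shows that $i(u,v)>0$ in this case.

We use three textbook facts. First, there is a pair of curves which fill \cite[Proposition~3.5]{FM}. Second, a mapping class which is not pseudo-Anosov is periodic or reducible \cite[Theorem~13.2]{FM}, and so it preserves a finite non-empty set of curves. Third, for all curves $u,x,y$ and all $k\in\mathbb Z$,
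\begin{equation}\label{E:twist}
|k|\; i(u,y)\; i(x,u)\ \le\ i(x,y)+i(x,T_u^k y).
\end{equation}
This is a standard consequence of the bigon criterion. It goes back to~\cite{FLP}; see \cite[Proposition~3.4]{FM}.

Our other inequality is folklore.

\begin{lemma}\label{L:fill}
If $u$ and $v$ fill, then for all curves $x,y$,
\begin{equation}\label{E:fill}
i(x,y)\ \le\ \big(i(u,y)+i(v,y)\big)\,\big(i(x,u)+i(x,v)\big).
\end{equation}
\end{lemma}

\begin{proof}
Draw $u,v,x,y$ pairwise in minimal position and without triple points, for instance by perturbing geodesic representatives. Cutting along $u\cup v$ divides $\Sigma$ into discs, $x$ into $i(x,u)+i(x,v)$ arcs, and $y$ into $i(u,y)+i(v,y)$ arcs. Regard each disc as a round disc, and straighten each arc to a chord with the same endpoints. Now every arc of $x$ meets every arc of $y$ at most once.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T:main}]
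We first check that a set $C$ exists. If $p,q$ fill and $k\neq0$, then
\begin{equation}\label{E:triple}
C=\{p,\ q,\ T_p^k q\}
\end{equation}
will do. Indeed, the pair $p,T_p^kq$ is the image of the pair $p,q$ under~$T_p^k$. A curve disjoint from both $q$ and $T_p^kq$ would, by~\eqref{E:twist}, also be disjoint from~$p$, which is impossible.

Now let $C,K,n$ be as in the statement, and let $g\in\cG$. \emph{Name the curves of $C$ as $a,b,c$ in such a way that $M=i(a,gb)$ is as large as possible.} Thus
$$
i(u,gv)=i(v,g^{-1}u)\le M\qquad\text{for all distinct }u,v\in C .
$$
Since $gb$ meets $a$ or $c$, we have $M\ge1$. We will show that
$$
h=T_a^n\,g\,T_b^n
$$
is pseudo-Anosov. This suffices, because $h$ is conjugate to $T_b^nT_a^n\,g$.

Suppose instead that $h$ preserves a finite non-empty set $X$ of curves. Put
$$
N(y)=\sum_{x\in X}i(x,y),\qquad m=\max\{N(a),N(b),N(c)\}.
$$
The function $N$ is $h$-invariant, and $m>0$ because $a$ and $b$ fill. From now on we use \eqref{E:twist} and~\eqref{E:fill} summed over $x\in X$.

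Inequality~\eqref{E:fill}, for the filling pairs $a,c$ and $b,c$ respectively, gives
\begin{align*}
N(gb)&\le\big(i(a,gb)+i(c,gb)\big)\big(N(a)+N(c)\big)\le 4Mm,\\
N(g^{-1}a)&\le\big(i(b,g^{-1}a)+i(c,g^{-1}a)\big)\big(N(b)+N(c)\big)\le 4Mm.
\end{align*}
Next, $T_a^n(gb)=hb$ and $T_b^{-n}(g^{-1}a)=h^{-1}a$. So \eqref{E:twist} and the invariance of $N$ give
\begin{align*}
nM\,N(a)&\le N(gb)+N(hb)\le 4Mm+m,\\
nM\,N(b)&\le N(g^{-1}a)+N(h^{-1}a)\le 4Mm+m.
\end{align*}
As $M\ge1$, both $N(a)$ and $N(b)$ are at most $5m/n$. Finally, \eqref{E:fill} for the filling pair $a,b$ gives
$$
N(c)\le\big(i(a,c)+i(b,c)\big)\big(N(a)+N(b)\big)\le 20Km/n .
$$
Since $n>20K\ge20$, all three of $N(a),N(b),N(c)$ are smaller than their maximum~$m$, a contradiction.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{C:main}]
We count essentially as in~\cite{CW}. Choose an integer $r$ with $\cF\subset B_\Gamma(1,r)$, and let $R\ge r$. For each $g\in B_\Gamma(1,R-r)$ pick $f\in\cF$ with $fg\in\cP$. The resulting map $g\mapsto fg$ takes values in $\cP\cap B_\Gamma(1,R)$ and is at most six-to-one. Therefore
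$$
|B_\Gamma(1,R)|\le|B_\Gamma(1,r)|\cdot|B_\Gamma(1,R-r)|\le 6\,|B_\Gamma(1,r)|\cdot|\cP\cap B_\Gamma(1,R)|,
$$
and the ratio in the statement is at least $1/(6\,|B_\Gamma(1,r)|)$.
\end{proof}

\begin{remark}
The closest earlier argument is Fathi's~\cite{Fathi}. He too excludes finite orbits by estimating intersection numbers under forward and backward iteration. He twists about a single curve, and needs a finer estimate to confine the bad exponents to a short interval, whose position depends on~$g$. Here we twist on both sides of~$g$, about a pair which maximises $i(a,gb)$. The main terms and the error terms then carry the same factor~$M$, and the dependence on $g$ cancels.

Several other ideas above have precedents. Inequality~\eqref{E:twist} is a classical tool for studying products of twists, and Hamidi-Tehrani~\cite{HT} uses intersection estimates of this kind to find pseudo-Anosovs among them. Intersection numbers with an invariant multicurve are used to control non-pseudo-Anosov elements by Erlandsson, Souto and Tao~\cite{EST}. Correcting an arbitrary element by one of a few elements in general position is the principle behind both the Abels--Margulis--Soifer lemma~\cite{AMS} and the extension lemma~\cite{Yang}.
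\end{remark}

%======================================

\section{Pseudo-Anosovs in subgroups}

We now consider subgroups $\cH$ of $\cG$ with the following property.

\medskip
\noindent{\bf Condition $(\dagger)$ } There are two curves $p,q$ which fill~$\Sigma$, such that $\cH$ contains a non-trivial power of $T_p$ and a non-trivial power of~$T_q$.

\begin{example}
Every subgroup satisfying Condition~$(*)$ of~\cite{CW} satisfies~$(\dagger)$. This covers the examples listed there: the finite index subgroups of $\cG$ and of the Torelli group.

Indeed, $(*)$ asks for (non-trivial) powers of twists about two curves at distance at least $\rho$ in the curve complex. Here $\rho$, called $R(3)$ in~\cite{CW}, is a constant such that for any two curves at distance greater than~$\rho$, only finitely many mapping classes move both by less than~$3$. If $v_0,v_1,v_2,v_3$ is a geodesic, then all powers of $T_{v_1}$ fix $v_0$ and~$v_2$, and so move $v_3$ by at most~$2$. Hence $\rho\ge3$, and curves at distance at least $3$ fill.
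\end{example}

The next statement therefore contains the subgroup theorem of~\cite{CW}.

\begin{theorem}\label{T:sub}
If $\cH$ satisfies $(\dagger)$, then there is a set $\cF\subset\cH$ with at most six elements such that $\cF g$ contains a pseudo-Anosov element for every $g\in\cG$, and in particular for every $g\in\cH$. If moreover $\Gamma_{\cH}$ is the Cayley graph of $\cH$ for a finite generating set, then
$$
\liminf_{R\to\infty}\ \frac{|\cP\cap B_{\Gamma_{\cH}}(1,R)|}{|B_{\Gamma_{\cH}}(1,R)|}\ >\ 0 .
$$
\end{theorem}

\begin{proof}
Choose $k>0$ with $T_p^k,T_q^k\in\cH$, and define $C$ by~\eqref{E:triple}. The $k$th power of the twist about $T_p^kq$ is $T_p^kT_q^kT_p^{-k}$, which also lies in~$\cH$. Applying Theorem~\ref{T:main} with $n$ a multiple of $k$ gives $\cF\subset\cH$. The count in the proof of Corollary~\ref{C:main} can then be carried out in~$\Gamma_{\cH}$.
\end{proof}

\begin{remark}
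Our argument needs $\cH$ to contain powers of twists, as does that of~\cite{CW}. For arbitrary subgroups containing two independent pseudo-Anosovs, positive density is known by the methods of coarse geometry; see~\cite{CuiWan,DY}.
\end{remark}

%======================================

\end{document}
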